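\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\begin{document}

\begin{frontmatter}
\title{The largest resonant signal of axion-like particles in laser beam
experiments, and how to approach it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
An axion-like particle (ALP) with photon coupling $\eta$ appears as a
resonance in the collision of two laser pulses. We determine, up to a factor
$2.6$, the largest height this resonance can have. For a pump of energy $U_0$
and frequency $\omega_0$, a probe photon of frequency $\omega$ converts with
probability at most $\eta^2\omega U_0/8$, whatever the slowly varying
envelopes of the two pulses. A pump with a stationary focus reaches at most a
fraction $2\omega_0/|\omega-\omega_0|$ of this value, while an explicit
flying-focus pulse reaches at least $39\,\%$ of it. For a $10$~keV probe the
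gain exceeds $1200$. With the same pulse energies, number of shots and
baseline as a published three-laser regeneration proposal, such pulses improve
the projected reach on resonance by factors of $6$ to $26$. We find
$6.4\times10^{-8}$~GeV$^{-1}$ at a mass of $2$~eV and
$1.9\times10^{-7}$~GeV$^{-1}$ at $249$~eV, each in a narrow window.
A one-month scan covers $79$ to $394$~eV at
$(1.5$--$3.5)\times10^{-6}$~GeV$^{-1}$.
\end{abstract}
\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%

\noindent
The axion was introduced to explain why the strong interaction conserves CP
\cite{PQ}, and string compactifications predict many similar pseudo-scalars
\cite{SW}. These axion-like particles (ALP) generically couple to light through
${\mathcal L}_{int}=-\eta\,a\,\mathbf{E}\cdot\mathbf{B}$, with $\eta=4/f$.
Stellar evolution gives $\eta<6.6\times10^{-11}$~GeV$^{-1}$ at the masses
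considered here \cite{Ayala}. This bound can be evaded if the coupling depends
on the environment, which motivates experiments that both produce and detect
the particle \cite{Jaeckel}.

Baldenegro, Hassani, Royon and Schoeffel \cite{BHRS} studied ALPs as resonances
in light-by-light scattering, at the LHC and with counter-propagating laser
beams. Their laser result is a plane-wave refractive index with a pole. The
sensitivity then depends on an amplification factor $\mathcal A$, which they
related to the finesse of the cavities but did not calculate.

In this letter we optimize the resonant signal over the shapes of both pulses.
We prove an upper bound valid for all envelopes, a much lower bound for pumps
with a stationary focus, and a lower bound for an explicit pulse whose focus
moves with the probe. The first result limits $\mathcal A$. The other two show
that a large part of the available sensitivity has not been used. Our
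improvement concerns the laser search of Ref.~\cite{BHRS}. We do not revisit
its LHC projections, and all our results are analytic.

Section~\ref{context} recalls earlier work and Sec.~\ref{framework} sets up the
field equations. The bounds are derived in Sec.~\ref{bounds}. We apply them to
a regeneration experiment in Sec.~\ref{strategy}, give the projections in
Sec.~\ref{results} and conclude in Sec.~\ref{conclusions}.

%%%%%%%%%%%%%%%%%%%%
\section{Scattering of light-by-light with laser beams}\label{context}
%%%%%%%%%%%%%%%%%%%%

\subsection{Axion-like particles in the refractive index}

\noindent
We use Heaviside--Lorentz units with $\hbar=c=1$. Consider a pump
$E_0\,\mathbf e_x e^{-i\omega_0(t+z)}+c.c.$ and a probe of frequency $\omega$
moving along $+z$. The ALP changes the index of the $y$ polarization by
\cite{BHRS}
\begin{equation}
\delta n_y=\frac{4\eta^2m_a^2|E_0|^2}{m_a^4-M^4},
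\qquad M^2=4\omega\omega_0 .
\label{plane}
\end{equation}
Over a length $L$, a probe polarized at $45^\circ$ acquires the ellipticity
$\theta=\omega L\,\delta n_y/2$. The factor $\mathcal A^2$ is the ratio of the
resonant value of $\theta$ to the value obtained from
$\delta n_y=4\eta^2|E_0|^2/m_a^2$. Reference~\cite{BHRS} regards
$\mathcal A=10^3$ to $10^4$ as feasible, and finds that $10^5$ is needed to
compete with existing limits.

\subsection{Experimental context}

\noindent
It is known that finite pulses make the pole finite, and the signal has been
computed for particular beams \cite{DG,ES}. Beyer {\it et al.}\ \cite{Beyer}
proposed to produce the ALP with two pulses and to reconvert it behind a wall
with a third. They project a few $10^{-7}$~GeV$^{-1}$ near $3$~eV, and extend
the mass range with an X-ray free-electron laser (XFEL). Recent proposals based
on third-harmonic generation \cite{Paul} or on a plasma source \cite{An} reach
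about $10^{-7}$~GeV$^{-1}$ near the eV scale. Reference~\cite{An} also
optimizes the duration of a Gaussian pump, with the interaction length capped
at two Rayleigh lengths. An XFEL experiment with crystals has excluded
$\eta>6.5\times10^{-6}$~GeV$^{-1}$ below $22$~eV, with similar limits in a
window near $3.47$~keV \cite{Heaton}.

The pulses we use are superpositions of focus wave modes \cite{Brittingham},
now usually called flying-focus pulses \cite{FF}. They have been proposed to
reduce the peak power needed to observe QED birefringence \cite{FFQED}, and as
undulators \cite{FFund}. The competition between focusing and phase matching
is also familiar from nonlinear crystals \cite{BK}. We are not aware of an
earlier shape-independent bound on the ALP signal, or of an application of the
flying focus to the ALP resonance.

%%%%%%%%%%%%%%%%%%%%
\section{Description of the process for finite pulses}\label{framework}
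%%%%%%%%%%%%%%%%%%%%

\noindent
We set $u=t-z$, $v=t+z$ and write
$$
A_y=\Psi e^{-i\omega u}+c.c.,\quad
A_x=Xe^{-i\omega_0v}+c.c.,\quad
a=\Phi e^{-i(\omega u+\omega_0v)}+c.c.
$$
The resonant part of $\mathbf E\cdot\mathbf B$ is
$\frac12M^2X\Psi e^{-i(\omega u+\omega_0v)}+c.c.$ We introduce
$$
r=\frac{u}{4\omega_0},\qquad s=\frac{v}{4\omega},\qquad
\zeta=r-s,\qquad \mu=m_a^2-M^2 ,
$$
and denote the transverse position by $\mathbf x$ and the transverse Laplacian
by $\nabla^2$. Averaging the Lagrangian density over the carrier phases gives
\begin{align*}
{\mathcal L}={}&\Psi^*(i\partial_s+\nabla^2)\Psi+X^*(i\partial_r+\nabla^2)X\\
&+\Phi^*(i\partial_r+i\partial_s+\nabla^2-\mu)\Phi
-\tfrac12\eta M^2\,(\Phi^*X\Psi+c.c.).
\end{align*}
This is the slowly varying envelope approximation. It requires $\mu$,
$\partial_r$, $\partial_s$ and $\nabla^2$ to be small compared with $M^2$, and
it keeps the diffraction of all three waves. Beams crossing at an angle are
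brought to this form by a Lorentz transformation.

The probe contains $N=2M^2\int dr\,d^2x\,|\Psi|^2$ photons and the pump
$N_0=2M^2\int ds\,d^2x\,|X|^2=U_0/\omega_0$. The number of ALPs is
$2M^2\int d\zeta\,d^2x\,|\Phi|^2$. We define $\chi=M\sqrt{2/N_0}\,X$ and
$(\psi,\phi)=M\sqrt{2/N}\,(\Psi,\Phi)$. For an undepleted pump,
\begin{align}
(i\partial_r+\nabla^2)\chi&=0,\nonumber\\
(i\partial_s+\nabla^2)\psi&=\epsilon\,\chi^*\phi,\label{eom}\\
(i\partial_r+i\partial_s+\nabla^2-\mu)\phi&=\epsilon\,\chi\psi,\nonumber
\end{align}
with
\begin{equation}
\epsilon^2=\tfrac18\,\eta^2M^2N_0=\tfrac12\,\eta^2\omega U_0\ll1 .
\label{eps}
\end{equation}
We write $\|\cdot\|$ for the $L^2$ norm in $\mathbf x$. The incoming pulses
satisfy $\int ds\,\|\chi\|^2=\int dr\,\|\psi\|^2=1$. For constant envelopes,
Eqs.~(\ref{eom}) give $\delta n_y=2\eta^2|E_0|^2/\mu$, which is the pole of
Eq.~(\ref{plane}).

We work to leading order in $\epsilon$, and from now on $\psi$ is the freely
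propagating probe. The ALP moves along lines of constant $\zeta$:
\begin{equation}
\phi(\zeta,s)=-i\epsilon\int_{-\infty}^{s}ds'\,
e^{i(s-s')(\nabla^2-\mu)}(\chi\psi)(\zeta,s').
\label{phi}
\end{equation}
The conversion probability is $P=\int d\zeta\,\|\phi(\zeta,\infty)\|^2$.
The change $\delta\psi$ of the probe, projected on a normalized free mode
$\psi'$, is
\begin{equation}
\langle\psi',\delta\psi\rangle=-\epsilon^2\!\int\! d\zeta\!
\int_{s>s'}\!\!ds\,ds'\!\int\! d^2x\,
(\chi\psi')^*(\zeta,s)\,e^{i(s-s')(\nabla^2-\mu)}(\chi\psi)(\zeta,s').
\label{dpsi}
\end{equation}
We define $\theta$ by $\langle\psi,\delta\psi\rangle=2i\theta$. Its real part is
the ellipticity, and its imaginary part is the rotation of the polarization.
Equations~(\ref{eom}) conserve the number of probe photons plus ALPs, so that
\begin{equation}
\mathrm{Im}\,\theta=P/4 .
\label{optical}
\end{equation}

%%%%%%%%%%%%%%%%%%%%
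\section{Size of the resonant signal}\label{bounds}
%%%%%%%%%%%%%%%%%%%%

\subsection{Reduction of the problem}

\noindent
The propagator in Eqs.~(\ref{phi}) and (\ref{dpsi}) is unitary. With
$$
B[\psi]=\int d\zeta\left(\int ds\,\|\chi\psi\|\right)^2 ,
$$
where the inner integral is at fixed $\zeta$, we therefore have for every $\mu$
\begin{equation}
P\le\epsilon^2B[\psi],\qquad
|\theta|\le\tfrac14\epsilon^2B[\psi],\qquad
|\langle\psi',\delta\psi\rangle|\le\epsilon^2\sqrt{B[\psi]B[\psi']}.
\label{reduce}
\end{equation}
The second inequality uses that the region $s>s'$ carries half of a symmetric
integral. An ALP width only adds damping and leaves these bounds valid.

To bound $B$ we need one estimate. For functions $F,G$ of $\mathbf x$ and real
$\alpha,\beta$ with $\alpha+\beta\neq0$,
\begin{equation}
\int dt\,\big\|(e^{i\alpha t\nabla^2}F)(e^{i\beta t\nabla^2}G)\big\|^2
\le\frac{\|F\|^2\|G\|^2}{2|\alpha+\beta|}.
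\label{lemma}
\end{equation}
For $\alpha=\beta$ this is the sharp Strichartz inequality \cite{Strichartz},
and its standard proof carries over. The unitary Fourier transform of the
product is
$(2\pi)^{-1}\int d^2p\;e^{-itE(\mathbf p)}\hat F(\mathbf p)
\hat G(\mathbf q-\mathbf p)$,
with $E(\mathbf p)=\alpha\mathbf p^2+\beta(\mathbf q-\mathbf p)^2$. By
Plancherel's theorem in $t$, the left side of (\ref{lemma}) equals
$$
\frac1{2\pi}\int d^2q\,dE\,\left|\int d^2p\;\delta(E-E(\mathbf p))\,
\hat F(\mathbf p)\hat G(\mathbf q-\mathbf p)\right|^2 .
$$
Completing the square gives
$\int d^2p\,\delta(E-E(\mathbf p))\le\pi/|\alpha+\beta|$. The Cauchy--Schwarz
inequality in $\mathbf p$ then gives (\ref{lemma}).

\subsection{Pulses of arbitrary shape}

\noindent
The norms $n(r)=\|\psi\|$ and $h(s)=\|\chi\|$ each depend on one variable only,
and $\int n^2=\int h^2=1$. Hence $\int ds\,n(s+\zeta)h(s)\le1$. We also have
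$\|\chi\psi\|^2\le\|\psi^2\|\,\|\chi^2\|$. Restricting all integrals to
$nh\neq0$, we get
$$
\left(\int ds\,\|\chi\psi\|\right)^2
\le\int ds\,nh\int ds\,\frac{\|\chi\psi\|^2}{nh}
\le\int ds\,\frac{\|\psi^2\|}{n}\,\frac{\|\chi^2\|}{h}.
$$
We integrate over $\zeta$, use $d\zeta\,ds=dr\,ds$ and apply the
Cauchy--Schwarz inequality again:
$$
B^2\le\int dr\,ds\,\frac{\|\psi^2\|^2}{n^2}\;
\int dr\,ds\,\frac{\|\chi^2\|^2}{h^2}.
$$
At fixed $r$, the probe solves the free Schr\"odinger equation in $s$, so
(\ref{lemma}) gives $\int ds\,\|\psi^2\|^2\le n^4/4$. In the same way
$\int dr\,\|\chi^2\|^2\le h^4/4$. Thus $B\le1/4$, and we obtain our first
result:
\begin{equation}
\boxed{\;P\le P_*\equiv\frac{\eta^2\omega U_0}{8}=\frac{2\omega U_0}{f^2},
\qquad|\theta|\le\frac{P_*}{4}.\;}
\label{ceiling}
\end{equation}
It holds for any durations, chirps, transverse profiles and space-time
couplings. By the last inequality in (\ref{reduce}), the fraction of probe
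photons that pass a crossed polarizer because of the ALP is at most $P_*^2/4$.

This limits the amplification factor. For a pump of energy $U_0$ spread over an
area $\Sigma$, the non-resonant index gives $\theta_c=\epsilon^2/(m_a^2\Sigma)$.
Since $\mathcal A^2=|\theta|/\theta_c$,
\begin{equation}
\mathcal A\le\tfrac14\,m_a\sqrt\Sigma .
\label{amp}
\end{equation}
For the values of Ref.~\cite{BHRS}, $m_a=5$~eV and $\Sigma=10^{-6}$~cm$^2$, we
find $\mathcal A<64$. A cavity that recirculates the pulses multiplies $\theta$
and $\theta_c$ by the same number of crossings, provided that the ALP wave has
left the focus between two crossings. It then does not change $\mathcal A$.

\subsection{Pump with a stationary focus}

\noindent
An ordinary focused pulse is the product of a function of $t+z$ and a beam
profile that depends on $z$ and $\mathbf x$. With $\kappa=\omega/\omega_0$ we
have $r-\kappa s=-z/(2\omega_0)$, so such a pump reads
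$$
\chi=h(s)\,e^{i(r-\kappa s)\nabla^2}G,\qquad \|G\|=1,
$$
with arbitrary complex $h$ and $G$. The Cauchy--Schwarz inequality and
$\int|h|^2=1$ give
$$
B\le\int dr\int ds\,\big\|(e^{i(r-\kappa s)\nabla^2}G)\,\psi\big\|^2 .
$$
At fixed $r$ we apply (\ref{lemma}) with $\alpha=-\kappa$ and $\beta=1$. This
gives $B\le1/(2|\kappa-1|)$. Our second result is that, for every probe,
\begin{equation}
\boxed{\;P\le4|\theta|\le\frac{2\omega_0}{|\omega-\omega_0|}\,P_*
\qquad\text{(stationary focus).}\;}
\label{stationary}
\end{equation}
For $\omega\gg\omega_0$ the right side tends to $\eta^2\omega_0U_0/4$. The
benefit of a high probe frequency is lost, however the pump is focused.

\subsection{Pump with a flying focus}

\noindent
The loss has a kinematic origin. A pump photon at an angle $\vartheta$ to the
axis forms a squared invariant mass $2\omega\omega_0(1+\cos\vartheta)$ with the
probe, so focusing smears the resonance. The smearing disappears if the
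frequency varies with angle so that $\omega_0(1+\cos\vartheta)$ is constant. The
focus of such a pulse moves at the speed of light in the direction of the probe.

We use the normalized functions
$$
g_T(t)=\frac{e^{-t^2/4T^2}}{(2\pi T^2)^{1/4}},\qquad
G_b(t)=\sqrt{\frac{b}{2\pi}}\;\frac{e^{-\mathbf x^2/4(b+it)}}{b+it}.
$$
Here $G_b$ solves $(i\partial_t+\nabla^2)G_b=0$ and has waist $w=2\sqrt b$.
We choose
\begin{equation}
\chi=g_T(s)\,G_b(r),\qquad\psi=g_T(r)\,G_b(s).
\label{pulses}
\end{equation}
For $\kappa\gg1$ the probe is an ordinary Gaussian pulse, since a stationary
focus would only replace $s$ by $s-r/\kappa$.

We take $T=b$, and choose the unit of length so that $b=1$. Let
$\sigma=(r+s)/2$. Projecting (\ref{phi}) on the normalized free ALP mode
$\phi_1=g_{\sqrt2}(\zeta)\,e^{-i\mu\sigma}G_{1/2}(\sigma)$ gives
$P\ge\epsilon^2|I|^2$, with $I=\int d\sigma\,d\zeta\,d^2x\,\phi_1^*\chi\psi$.
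The transverse integral is
$$
\int d^2x\;G_{1/2}^*(\sigma)\,G_1(r)\,G_1(s)=\frac1{\sqrt\pi\,D},\qquad
D=2+\sigma^2+\frac{\zeta^2}4+i\sigma .
$$
The remaining factors are
$(2\pi)^{-1/2}(4\pi)^{-1/4}e^{-\sigma^2/2-\zeta^2/4+i\mu\sigma}$. We write
$1/D=\int_0^\infty dt\,e^{-tD}$ and integrate over $\sigma$ and $\zeta$. This
gives $|I|^2=2Z^2/\sqrt\pi$, with
$$
Z=\int_0^\infty\frac{dt\;e^{-2t}}{\sqrt{(1+t)(1+2t)}}\,
\exp\left[-\frac{(\mu-t)^2}{2(1+2t)}\right].
$$
The function $(1+t)(1+2t)e^{-2t}$ is largest at $t=(\sqrt5-1)/4$, where it
equals $1.1416\ldots<8/7$. At $\mu=1/3$, Jensen's inequality for the density
$3e^{-3t}$ gives
$$
Z\ge\sqrt{\frac78}\int_0^\infty dt\;e^{-3t}e^{-(t-1/3)^2/2}
\ge\sqrt{\frac78}\;\frac{e^{-1/18}}3 .
$$
Since $\epsilon^2=4P_*$, our third result follows:
\begin{equation}
\boxed{\;4|\theta|\ge P\ge\frac{7\,e^{-1/9}}{9\sqrt\pi}\,P_*>0.39\,P_*
\qquad\text{(flying focus).}\;}
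\label{flying}
\end{equation}
It holds for any ratio of frequencies. For a polarimeter of given resolution in
$\theta$, no other envelopes can improve the reach in $\eta$ by more than a
factor $1.6$. For $\omega=10$~keV and $\omega_0=1.55$~eV, the signal
(\ref{flying}) exceeds the maximum (\ref{stationary}) by more than $1200$, which
is a factor $35$ in $\eta$.

\subsection{Beyond the envelope approximation}

\noindent
The limit on the ALP yield is not an artefact of Eqs.~(\ref{eom}). Take any two
free classical beams, with photon amplitudes $C_1(k)$ and $C_0(k)$. They are
normalized by $\int d\Pi\,|C_1|^2=N$ and $\int d\Pi\,|C_0|^2=N_0$, where
$d\Pi=d^3k/[(2\pi)^32k^0]$ and the moduli include the sum over polarizations.
The on-shell vertex has modulus at most $\eta m_a^2/2$. The number of ALPs made
from one photon of each beam thus obeys
\begin{align*}
N_a\le\frac{\eta^2m_a^4}{4}\int\prod_{i=1}^4d\Pi_i\;
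&(2\pi)^5\,\delta^4(k_1+k_2-k_3-k_4)\,\delta(2k_1\!\cdot\!k_2-m_a^2)\\
&\times|C_1(k_1)|\,|C_0(k_2)|\,|C_1(k_3)|\,|C_0(k_4)| .
\end{align*}
We pair $k_1$ with $k_4$ and $k_3$ with $k_2$, and use $xy\le(x^2+y^2)/2$. The
measure is symmetric under $(k_1,k_2)\leftrightarrow(k_3,k_4)$, so the last line
can be replaced by $|C_1(k_1)|^2|C_0(k_4)|^2$. With $W=2k_1\!\cdot\!k_4$, the
integral over $k_2$ and $k_3$ is
$$
\int\frac{d^4k}{2\pi}\,\delta_+(k^2)\,\delta(2k_1\!\cdot\!k-m_a^2)\,
\delta(m_a^2-W-2k_4\!\cdot\!k)=\frac{\Theta(m_a^2-W)}{4W}.
$$
To see this, go to the rest frame of $k_1+k_4$. The last two delta functions fix
$k^0\pm k^z$ and give a factor $1/(2W)$, and the transverse integral gives
$\pi$. If every pair of photons from the two beams has $W\ge W_{\min}$, then
\begin{equation}
N_a\le\frac{\eta^2m_a^4}{16\,W_{\min}}\,NN_0 .
\label{covariant}
\end{equation}
On resonance this is $2(m_a^2/W_{\min})NP_*$. Wide-angle focusing and few-cycle
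pulses therefore cannot change (\ref{ceiling}) by more than a constant factor,
as long as $W_{\min}$ remains comparable to $m_a^2$.

%%%%%%%%%%%%%%%%%%%%
\section{Analysis strategy}\label{strategy}
%%%%%%%%%%%%%%%%%%%%

\noindent
Polarimetry has to contend with QED birefringence and with the leakage of the
polarizers. For the projections we therefore adopt the strategy of
Ref.~\cite{Beyer}. A wall stops the probe after the first collision, and a second
pump of energy $U_0$ reconverts the ALPs at a distance $d$ from the production
point. We call $R$ the number of regenerated photons per incident probe photon.
Reconversion is, up to a sign, the adjoint of conversion, so it obeys the same
bounds:
\begin{equation}
R\le\frac{\epsilon^4}{16}\quad\text{(any pumps)},\qquad
R\le\frac{\epsilon^4}{4(\kappa-1)^2}\quad\text{(stationary foci)}.
\label{Rbounds}
\end{equation}

We keep the first pump of Eq.~(\ref{pulses}) and take
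$g_T(s-S)\,G_b(r-S)$ as the second one. This is a translation along the ALP
trajectory by $d=2k_aS$, where $k_a$ is the ALP momentum. The probe is
$n(r)G_b(s)$, where $n$ may now be any complex profile.

Let $T$ and the duration of $n$ be small compared with $b$. Diffraction can then
be neglected within each stage, and the Fourier components $e^{-i\nu r}$ of $n$
convert independently. The component $\nu$ has frequency
$\omega+\nu/(4\omega_0)$. By Eq.~(\ref{phi}), each stage multiplies it by
$\epsilon\,G_b(0)\,\hat g$ up to a phase, where
$$
|\hat g|^2=\left|\int ds\;g_T(s)\,e^{i(\mu-\nu)s}\right|^2
=2\sqrt{2\pi}\;T\,e^{-2T^2(\mu-\nu)^2}.
$$
The ALP leaves the first stage with the profile
$G_b(0)^2=(4\pi b)^{-1/2}G_{b/2}(0)$, and diffracts freely up to the second one.
Since $|G_b(t)|^2$ is a Gaussian density with variance $b+t^2/b$ per axis,
$$
\|G_b(0)\,G_{b/2}(S)\|^2=\frac{b}{\pi(3b^2+4S^2)} .
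$$
Collecting the factors, we obtain
\begin{equation}
R=\frac{2\epsilon^4}{\pi}\,\frac{T^2}{3b^2+4S^2}\,
\Big\langle e^{-4T^2(\mu-\nu)^2}\Big\rangle ,
\label{R}
\end{equation}
where the average is over the spectrum of the probe.

We choose $T=b/5$ and $S=2b$. A wall half way between the stages is then at
least five standard deviations away from each of them. For $n=g_T$ and $\mu=0$
the average is $1/\sqrt3$, so that
\begin{equation}
R_{\rm peak}=7.7\times10^{-4}\,\epsilon^4 .
\label{peak}
\end{equation}
Corrections linear in $T/b$ are odd under reflection about the centre of a stage
and drop out. The first ones are of order $T^2/b^2=0.04$, and they enter the
coupling through a fourth root.

The probe photons may instead be spread uniformly over a range $\delta$ of
$\ln\omega$ much wider than the line, by their bandwidth or by scanning. The
average is then $\sqrt\pi/(2Tm_a^2\delta)$, and
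\begin{equation}
R_{\rm scan}=5.9\times10^{-3}\,\frac{\epsilon^4}{m_a^2\,b\,\delta}.
\label{scan}
\end{equation}
Equating (\ref{peak}) and (\ref{scan}) defines the relative width of the line in
$m_a^2$, $\delta_0=7.7/(m_a^2b)$.

Part of the gain survives in a scan. Plancherel's theorem applied to
Eq.~(\ref{phi}) gives
$$
\int d\mu\,P=2\pi\epsilon^2\int dr\,ds\,\|\chi\psi\|^2\le\frac{\epsilon^2}{b},
$$
where the last step holds for a Gaussian pump, since $|G_b|^2\le1/(2\pi b)$.
With stationary foci, Eq.~(\ref{stationary}) for the second stage then gives
$\int d\mu\,R\le\epsilon^4/(2|\kappa-1|b)$. At equal waist, Eq.~(\ref{scan})
exceeds this maximum by a factor $0.0119\,|\kappa-1|$, which is about $77$ at
$10$~keV.

%%%%%%%%%%%%%%%%%%%%
\section{Results}\label{results}
%%%%%%%%%%%%%%%%%%%%

\noindent
We use the resources and the criterion of Ref.~\cite{Beyer}:
\begin{itemize}
\item two pumps of $1.5$~kJ at $1.55$~eV ($N_0=6.0\times10^{21}$), with
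$d=10$~cm;
\item a probe that is either a third such pulse or an XFEL pulse of $0.5$~mJ;
\item $1440$ shots, which is one day, with no background and unit efficiency;
\item a reach defined by one expected signal photon.
\end{itemize}
A $95\,\%$ exclusion with no observed event is weaker by $3^{1/4}\simeq1.3$.

For the optical probe, the mass is selected by the crossing angle. We boost the
pulses of Sec.~\ref{strategy} transversely from the ALP rest frame, which tilts
their fronts and leaves all particle numbers unchanged. With
$8.7\times10^{24}$ probe photons and $\epsilon^2=\eta^2m_a^2N_0/8$,
Eq.~(\ref{peak}) gives
\begin{equation}
\eta=1.3\times10^{-7}\ \mathrm{GeV}^{-1}\;\frac{1\ \mathrm{eV}}{m_a}.
\end{equation}

For a head-on $10$~keV probe, $\kappa=6450$ and $m_a=249$~eV. Both waists are
$1.4\ \mu$m. The rms durations are $67$~ps for the pump, whose peak power is
$9$~TW, and $10$~fs for the probe. With $4.5\times10^{14}$ probe photons, one
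count requires $\epsilon^2=1.7\times10^{-6}$, that is
\begin{equation}
\eta=1.9\times10^{-7}\ \mathrm{GeV}^{-1}.
\end{equation}
By Eq.~(\ref{Rbounds}), no head-on pumps with stationary foci can go below
$3.6\times10^{-6}$~GeV$^{-1}$ with the same resources. Table~\ref{tab} compares
our projections with those of Ref.~\cite{Beyer}.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$m_a$ in eV & Ref.~\cite{Beyer} & This work & Gain & Line width $\delta_0$\\
\hline
1   & $3.3\times10^{-6}$ & $1.3\times10^{-7}$ & 26 & $1.8\times10^{-4}$\\
2   & $7.8\times10^{-7}$ & $6.4\times10^{-8}$ & 12 & $3.6\times10^{-5}$\\
3   & $2.5\times10^{-7}$ & $4.2\times10^{-8}$ & 6  & $5.3\times10^{-6}$\\
249 & $4.6\times10^{-6}$ & $1.9\times10^{-7}$ & 24 & $9.8\times10^{-6}$\\
\hline
\end{tabular}
\end{center}
\caption{One-day reach in $\eta$, in GeV$^{-1}$, on resonance. The first three
entries of the second column follow from Eq.~(28) of Ref.~\cite{Beyer}. The last
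one follows from its Eq.~(A9) for a $100$~fs interaction region, with both
geometrical factors set to their largest value, $4$.}
\label{tab}
\end{table}

These lines are narrower than those of Ref.~\cite{Beyer}. At one shot per minute,
the optical configuration is suited to testing a given mass, and not to a
continuous scan. In the X-ray configuration, the bandwidth of the probe provides
the coverage. Equation~(\ref{scan}) applies with
$m_a^2b=\omega_0d=7.9\times10^5$, for X-ray pulses short compared with
$d/\kappa$ ($52$~fs at $10$~keV). A seeded beam with $\delta=10^{-4}$ reaches
$3.4\times10^{-7}$~GeV$^{-1}$ in one day. A $30$-day scan from $1$ to $25$~keV,
with a relative bandwidth of about $10^{-3}$ per shot, has $\delta=\ln25$ and
leaves no gaps. It gives
\begin{equation}
\eta=1.9\times10^{-6}\ \mathrm{GeV}^{-1}
\left(\frac{249\ \mathrm{eV}}{m_a}\right)^{1/2},\qquad
79\ \mathrm{eV}<m_a<394\ \mathrm{eV}.
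\end{equation}
This interval lies between the two regions excluded in Ref.~\cite{Heaton}, and
the projected couplings are below the limits obtained there.

Thirty days at a single setting improve the entries of Table~\ref{tab} by a
factor $2.3$. At $249$~eV this gives $8\times10^{-8}$~GeV$^{-1}$, just below the
coupling of the KSVZ axion. At $0.82$~eV it gives $7\times10^{-8}$~GeV$^{-1}$.
The plasma scheme of Ref.~\cite{An} projects $1.4\times10^{-7}$~GeV$^{-1}$ at
that mass in the same time, with different lasers and a wider window.

Much smaller couplings, of order $10^{-14}$~GeV$^{-1}$ with joule-class pulses,
have been projected from a different treatment of the resonance \cite{Homma}.
For that coupling and two optical pulses of $1$~J, Eq.~(\ref{ceiling}) allows
fewer than $10^{-9}$ ALPs per shot, before any reconversion. We cannot reconcile
that projection with the field equations and do not use it as a benchmark.

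Our numbers assume ideal pulses. In the X-ray configuration, the focus of the
pump must follow the probe to within its Rayleigh length of $8\ \mu$m over a few
centimetres. Its frequency on the axis must be constant to better than
$10^{-5}$. This excludes the chirped, chromatic form of the flying focus and
calls for the time-dependent lens considered in Ref.~\cite{FFund}. To our
knowledge such pulses have not been produced at the kilojoule level, and we have
not designed the injection optics or the wall.

%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}\label{conclusions}
%%%%%%%%%%%%%%%%%%%%

\noindent
We have replaced the undetermined amplification factor of Ref.~\cite{BHRS} by a
two-sided result. The largest conversion probability over all slowly varying
envelopes satisfies
$$
0.39\,\frac{\eta^2\omega U_0}{8}<P_{\max}\le\frac{\eta^2\omega U_0}{8},
$$
and the same holds for the largest value of $4|\theta|$. The exact constant
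remains open.

With an X-ray probe, every head-on pump with a stationary focus falls short of
this optimum by three orders of magnitude, and a flying focus recovers the loss.
At equal pulse energies, the projected reach of the three-laser regeneration
experiment improves by factors of $6$ to $26$ on resonance. In a broad X-ray
scan, the improvement over stationary Gaussian foci of the same waist is at
least a factor $2.9$ at $249$~eV. The projections remain weaker than the stellar
bounds. Equation~(\ref{ceiling}) shows that further shaping of the pulses cannot
close that gap.

\end{document}
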